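\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{Counting generic abelian varieties over $\FF_2$ of prescribed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kedlaya showed that every positive integer $m$ is the order of infinitely many simple abelian varieties over $\FF_2$. We prove that for $m \geq 2$ and $g$ large, there are at least $g^{c\sqrt m}$ isogeny classes of order $m$ and dimension at most $g$ which are ordinary, are principally polarizable, and have the largest possible Galois group. Here $c>0$ is an absolute constant. For all but finitely many $m$, we obtain a lower bound in each individual dimension $g \geq \frac32 \log_2 m$.
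\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $m$. How many abelian varieties $A$ over $\FF_2$ have \emph{order} $\#A(\FF_2) = m$, and how special must they be? By the Honda--Tate theorem, both questions concern the Frobenius polynomial of $A$. If $\dim A = g$, its roots come in $g$ pairs $\{\pi_i, \bar\pi_i\}$ with $\pi_i\bar\pi_i = 2$, so its Galois group embeds in $W_g = \{\pm 1\}^g \rtimes S_g$.

We call $A$ \emph{generic} if it is ordinary, is isogenous to a principally polarized abelian variety, and has Galois group $W_g$. In this case the numbers $\pi_i/\bar\pi_i$ are multiplicatively independent. Indeed, applying a single sign change to a relation would make one of them a root of unity, which is impossible for ordinary $A$. In particular, a generic abelian variety is geometrically simple.

Madan--Pal \cite{MP} classified the simple abelian varieties of order $1$. There are infinitely many over $\FF_2$, but their Galois groups are solvable, and none is both ordinary and geometrically simple \cite{DK}. Howe--Kedlaya \cite{HK} showed that every order occurs over $\FF_2$. Kedlaya \cite[Theorem~1.1]{Ked} then showed that every order occurs for infinitely many simple abelian varieties; over larger fields this cannot happen \cite{Kad}. His construction gives $O(g)$ isogeny classes of dimension at most $g$, and $O(\log g)$ for general odd $m$. He raised the questions of imposing further conditions on these varieties and of counting them. Van Bommel--Costa--Li--Poonen--Smith \cite[Theorem~1.1]{BCLPS} showed that for large $g$, every integer in $[1.51^g, 3.54^g]$ is the order of an ordinary, geometrically simple, principally polarized abelian variety of dimension $g$. For a given $m$, this covers only finitely many dimensions.

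Our main result is the following.

\begin{theorem} \label{thm:main}
There is an absolute constant $c>0$ such that for every integer $m \geq 2$ and all $g$ sufficiently large in terms of $m$, there are at least $g^{c\sqrt m}$ isogeny classes of generic abelian varieties over $\FF_2$ of order $m$ and dimension at most $g$.
\end{theorem}

By what was said above, $m=1$ must be excluded. Theorem~\ref{thm:main} combines two more precise statements. Let $G(m,g)$ be the number of isogeny classes of generic abelian varieties over $\FF_2$ of order $m$ and dimension exactly $g$.

\begin{theorem} \label{thm:large}
There are absolute constants $c>0$ and $m_0$ such that
\[
G(m,g) \geq \binom{g + \lfloor \sqrt m \rfloor}{g}^{c} \qquad \text{for all } m \geq m_0 \text{ and all } g \geq \tfrac32 \log_2 m.
\]
\end{theorem}

\begin{theorem} \label{thm:fixed}
For every $m \geq 2$, we have $G(m,g) > 0$ for all $g$ in some infinite arithmetic progression.
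\end{theorem}

For $g \geq m$, the binomial coefficient is at least $g^{\lfloor\sqrt m\rfloor/2}$, so Theorem~\ref{thm:large} gives Theorem~\ref{thm:main} for $m \geq m_0$. Theorem~\ref{thm:fixed} gives the remaining cases once $c$ is reduced below $1/\sqrt{m_0}$.

The range of $g$ in Theorem~\ref{thm:large} is optimal up to the factor $\frac32$, by the Weil bounds. Since $2^{2/3} > 1.51$, it also overlaps the range of \cite{BCLPS}. Thus for large $g$, \emph{every} integer in $[m_0, 3.54^g]$ is the order of an ordinary, geometrically simple, principally polarized abelian variety of dimension $g$ over $\FF_2$. For $g^3 \leq m \leq 2^{2g/3}$, Theorem~\ref{thm:large} and the upper bound of Lemma~\ref{lem:upper} give $\log G(m,g) \asymp g \log m$.

To prove Theorem~\ref{thm:large}, we construct a Weil polynomial of order $m$ which tolerates about $\sqrt m$ independent perturbations (Lemma~\ref{lem:lift}). Congruence conditions force each perturbed polynomial to have a very large irreducible factor, and to have Galois group $W_g$ if it is irreducible (Lemma~\ref{lem:galois large}). A resultant inequality leaves few candidates for the small factors, and a random perturbation avoids all of them (Lemma~\ref{lem:random}). For small $m$ there is no room to impose congruences. We then work with a recurrent sequence of polynomials as in \cite{Ked}. We prove irreducibility using lower bounds for heights (Lemma~\ref{lem:runge}), and control the Galois group through congruence conditions on the index. No computer calculations are needed.

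Two questions are not settled here.
\begin{itemize}
\item
For fixed $m$, our upper bound on the number of simple isogeny classes is exponential in $g$. We suspect that the truth is $g^{O(\sqrt m)}$, but we do not prove any polynomial upper bound.
\item
For $2 \leq m < m_0$, we do not prove that $G(m,g) > 0$ for all large $g$. We have not tried to optimize $m_0$ or $c$.
\end{itemize}

\section{Setup}

Let $\Lambda = \ZZ[z, \bar z] \subset \QQ(z)$, where $\bar z = 2/z$, and write $\bar F(z) = F(2/z)$. On the circle $\Gamma$ given by $|z| = \sqrt2$, this involution is complex conjugation. Put
\[
u = z-1, \qquad x = u\bar u = 3 - z - \bar z, \qquad y = \frac{u}{\bar u} = \frac{z(z-1)}{2-z}, \qquad \Delta = -(z - \bar z)^2 = -(x^2-6x+1).
\]
Then
\begin{equation} \label{eq:basic}
u + \bar u = 1-x, \qquad x + x^{-1} = 4 + y + y^{-1},
\end{equation}
so $x$ and $y$ are the coordinates used in \cite{MP, Ked}. We have $|y| \geq 1$ if and only if $|z| \geq \sqrt2$.

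The ring $\Lambda$ is free over $\ZZ[x]$ with basis $1,z$. It is a unique factorization domain, because $z$ is prime and $\Lambda[z^{-1}] = \ZZ[z^{\pm1}]$. Any two coprime elements generate an ideal of finite index. For $F \in \Lambda$, put
\[
[F] = \frac{F - \bar F}{z - \bar z} \in \ZZ[x].
\]
The constant term of $[F]$ is $F(2) - F(1)$. Elements of $\ZZ[x]$ will be evaluated and differentiated in the variable $x$, but we call them \emph{monic} when they are monic in $-x$. For $h = \prod_i (\tau_i - x)$, write $\Nm_h(\phi) = \prod_i \phi(\tau_i)$.

A \emph{real Weil polynomial} is a monic $h \in \ZZ[x]$ with all roots in $(3-2\sqrt2, 3+2\sqrt2)$. Its \emph{order} is $h(0)$. Each root $\tau$ equals $x(\pi)$ for a pair of nonreal points $\pi, \bar\pi \in \Gamma$.

\begin{lemma} \label{lem:AV}
Let $h$ be an irreducible real Weil polynomial of degree $g$. Then $z^g h(3-z-2/z)$ is the Frobenius polynomial of a simple abelian variety $A$ over $\FF_2$ of dimension $g$ and order $h(0)$. If $h(1)$ is odd, then $A$ is ordinary. If $\Nm_h(\Delta)$ is not a square, then $\QQ(\pi)/\QQ(\tau)$ is ramified at a prime dividing $\Nm_h(\Delta)$, and $A$ is isogenous to a principally polarized abelian variety.
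\end{lemma}
\begin{proof}
The first assertion is Honda--Tate theory over a prime field \cite{Wat}. The middle coefficient of the Frobenius polynomial has the parity of $h(1)$, which gives the second. For the third, $\Delta(\tau)$ has odd valuation at some prime, and that prime ramifies in $\QQ(\pi) = \QQ(\tau, \sqrt{-\Delta(\tau)})$. By \cite[Theorem~1.1]{Howe}, a simple isogeny class contains a principally polarized variety if its CM field is ramified over the real subfield at a finite prime.
\end{proof}

We locate roots by winding numbers, as in \cite{BCLPS, Ked}.

\begin{lemma} \label{lem:winding}
Suppose that $F \in \Lambda$ is nonvanishing on $\Gamma$ with winding number $g+1$, and that $[F]$ is monic of degree $g$. Then $[F]$ is a squarefree real Weil polynomial.
\end{lemma}
\begin{proof}
The function $F$ is real at $\pm\sqrt2$ and makes $g+1$ half-turns along the upper half of $\Gamma$. It is therefore real at $g$ or more interior points of this arc, and these give distinct roots of $[F]$.
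\end{proof}

We say that $Q \in \Lambda$ is \emph{stable} of degree $k$ if its top term as a Laurent polynomial is $z^k$ and it has no zeros with $|z| \geq \sqrt2$. Its winding number on $\Gamma$ is then $k$. So for large $n$, $[u^nQ]$ is a squarefree real Weil polynomial of degree $n+k-1$ and order $Q(2)$. To study its multiple roots modulo primes, let $\partial = z\,d/dz$ and put
\begin{equation} \label{eq:w}
w_n = nD_0 + D_1, \qquad D_0 = (1+x)Q\bar Q, \qquad D_1 = x\,(\bar Q\,\partial Q + Q\,\overline{\partial Q}).
\end{equation}

\begin{lemma} \label{lem:wronskian}
For $Q \in \Lambda$, $n \geq 1$, and $h = [u^nQ]$, there is $F_0 \in \ZZ[x]$ such that
\[
F_0^2 \equiv x^n Q\bar Q, \qquad \Delta F_0 h' \equiv x^{n-1} w_n \pmod{h}.
\]
\end{lemma}
\begin{proof}
Write $F = u^nQ = F_0 + zh$, so that $F \equiv \bar F \equiv F_0$. Direct calculation gives $\bar F\,\partial F + F\,\overline{\partial F} = x^{n-1}w_n$. On the other hand, $\partial F + \overline{\partial F} = \partial((z - \bar z)h) \equiv \Delta h'$.
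\end{proof}

Let $\hgt$ denote the absolute logarithmic height. Let $P$ be an irreducible real Weil polynomial of degree $d$, with root $x(\pi)$. If $F \in \Lambda$ and $F(\pi) \neq 0$, then all conjugates of $F(\pi)/\bar F(\pi)$ have absolute value $1$. Hence
\begin{equation} \label{eq:height}
\hgt\bigl(F(\pi)/\bar F(\pi)\bigr) \leq \frac{\log \#\Lambda/(P,F)}{2d}, \qquad \hgt(y(\pi)) = \frac{\log P(0)}{2d},
\end{equation}
where equality holds in the second formula because $(u,\bar u) = (1)$. Thus $P$ has order $1$ if and only if $y(\pi)$ is a root of unity. If $y(\pi)$ is a primitive $N$-th root of unity, we say that $P$ has \emph{level} $N$. By \eqref{eq:basic}, level $1$ does not occur, and level $2$ occurs only for $P = 1-x$. Each level $N \geq 3$ occurs for at most two polynomials, whose degrees are at least $\varphi(N)/2$.

We will use the following theorem of Zhang, which extends a theorem of Laurent on torsion points. A \emph{torsion coset} is a translate of a subtorus by a torsion point.

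\begin{theorem}[{\cite[Theorem~4.2.2]{BG}}] \label{thm:zhang}
Let $X$ be a closed subvariety of $\GG_m^s$ over $\overline\QQ$. There are finitely many torsion cosets contained in $X$, and an $\epsilon>0$, such that every point of $X(\overline\QQ)$ outside these cosets has a coordinate of height at least $\epsilon$.
\end{theorem}

\section{Recurrence relations and resultants}

For $0 \leq j \leq s$, put $e_{s,j} = [u^{s-j}\bar u^j] = -e_{s,s-j}$. For $s \geq 1$, the polynomial $e_{s,0}$ is monic of degree $s-1$ with constant term $1$. For $2j \leq s$ we have $e_{s,j} = x^j e_{s-2j,0}$. The identity $u\bar u = 1 - u - \bar u$ gives
\begin{equation} \label{eq:recurrence}
e_{s,j} = e_{s-2,j-1} - e_{s-1,j-1} - e_{s-1,j} \qquad (0<j<s).
\end{equation}

We first use these polynomials to prove an analogue of Mahler's discriminant inequality \cite{Mah}.

\begin{lemma} \label{lem:resultant}
Let $P_1, \dots, P_R$ be distinct irreducible real Weil polynomials of order at most $m$ and total degree $D$. Then
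\[
\prod_{i \neq j} |\Res(P_i,P_j)| \leq (6D^2)^{2D} m^{RD}.
\]
\end{lemma}
\begin{proof}
The $D$ polynomials $e_{s,j}$ with $s \in \{D-1,D\}$ and $0 \leq j < s/2$ form a basis of the integer polynomials of degree less than $D$. To see this, remove the top coefficient using $e_{D,0}$ and the constant term using $e_{D-1,0}$, then divide by $x$ and apply induction.

So the discriminant of $P_1\cdots P_R$ is the square of the determinant of the values of this basis at the roots $\tau$. These values satisfy $|e_{s,j}(\tau)| \leq s\tau^{(s-1)/2} \leq 6D\tau^{D/2}$, and the product of the roots is at most $m^R$. The discriminant is therefore at most $(6D^2)^{2D}m^{RD}$. It is also a nonzero multiple of the product of resultants.
\end{proof}

\begin{lemma} \label{lem:upper}
The number of irreducible real Weil polynomials of degree $g$ and order $m$ is $O((2m)^g \log(2mg))$.
\end{lemma}
\begin{proof}
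If $R$ of them are congruent modulo $2m$, then their pairwise resultants are divisible by $(2m)^g$. Lemma~\ref{lem:resultant} gives $2^{R-1} \leq 36mR^4g^4$, so $R = O(\log(2mg))$.
\end{proof}

\section{Binary representations with congruence conditions}

We next represent an integer as $Q(2)$, where $Q$ is stable, is large on $\Gamma$, and lies in a given congruence class. The method of building a nonvanishing power series coefficient by coefficient, and then truncating it, is adapted from \cite{BCLPS}.

\begin{lemma} \label{lem:rep}
Fix an integer $L \geq 2$. There is $\delta_0>0$ such that the following holds for all large $k$. Let $Q_0 \in \ZZ[z]$ have top term $z^k$, and let $M \in [2^{k-1}, 2^{k+1}]$ be an integer with $M \equiv Q_0(2) \pmod L$. Then there is a stable $Q \in \ZZ[z]$ of degree $k$ with $Q \equiv Q_0 \pmod L$, $Q(2) = M$, and $|Q| \geq \delta_0 2^{k/2}$ on $\Gamma$.
\end{lemma}
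\begin{proof}
We choose real numbers $c_i$ and put $\Phi(v) = \exp(\sum_{i \geq 1} c_iv^i) = \sum_{i \geq 0} a_iv^i$. Note that $a_i - c_i$ depends only on $c_1,\dots,c_{i-1}$. Start with $r_0 = \log(M/2^k)$. At step $i$, choose $c_i$ within $L/2$ of $2r_{i-1}$ so that $a_i$ is an integer congruent modulo $L$ to the coefficient of $z^{k-i}$ in $Q_0$. Then put $r_i = 2r_{i-1} - c_i$.

We have $|r_i| \leq L/2$ and $|c_i| \leq 3L/2$. Hence $\Phi(1/2) = M/2^k$, and $e^{-14L} \leq |\Phi(v)| \leq e^{14L}$ for $|v| \leq 0.9$. Put $Q_1 = \sum_{i \leq k} a_iz^{k-i}$. Since $0.9\sqrt2 > 1$, Cauchy's estimates give
\[
Q_1(z) - z^k\Phi(1/z) = O_L(0.9^{-k}) \qquad (|z| \geq \sqrt2).
\]
In particular, $M - Q_1(2)$ is a multiple of $L$ of size $O_L(0.9^{-k})$. As $0.9^{-k} = o(2^{k/2})$, we may take $Q = Q_1 + M - Q_1(2)$.
\end{proof}

\begin{lemma} \label{lem:lift}
Fix an integer $L \geq 2$. There is $\delta>0$ such that the following holds for all large $m$. Put $k = \lfloor\log_2 m\rfloor$, let $n \geq 2$, and put $g = n+k-1$. Let $h_0$ be monic of degree $g$ with $h_0(0) \equiv m \pmod L$. Suppose that $h_0$ is an integer combination of at most $m^{1/4}$ polynomials $e_{s,j}$ with $n-1 \leq s \leq g+1$. Then there is $h_* \equiv h_0 \pmod L$ such that
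\[
h_* + L\sum_{0<j<n} c_j e_{n,j}
\]
is a squarefree real Weil polynomial of degree $g$ and order $m$ for all integers $c_j$ with $\sum_j |c_j| \leq \delta\sqrt m$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:recurrence} repeatedly to the terms with $s>n$ and $0<j<s$. This process stops after at most $k$ rounds, and each round lowers $j$ by at most $1$. We obtain
\[
h_0 = [u^nQ_0] + b\,e_{n-1,0} + \sum b_{s,j}e_{s,j},
\]
where $Q_0 \in \ZZ[z]$ has top term $z^k$, and the sum has $O(km^{1/4})$ terms, all with $s \in \{n-1,n\}$ and $0<j<s$.

Replace $b$ and the $b_{s,j}$ by their residues in $[0,L)$. Take $Q$ from Lemma~\ref{lem:rep} with $M = m-b$, and put
\[
F = u^nQ + bu^{n-1} + \sum b_{s,j}u^{s-j}\bar u^j + L\sum_{0<j<n} c_ju^{n-j}\bar u^j.
\]
Then $[F]$ is monic of degree $g$ with constant term $m$. On $\Gamma$ we have $|\bar u| = |u| \geq \sqrt2-1$. So for $\delta$ small and $m$ large, the first term is larger in absolute value than the sum of the others. Thus $F$ has winding number $g+1$, and Lemma~\ref{lem:winding} applies. Let $h_*$ be the value of $[F]$ when all $c_j$ vanish.
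\end{proof}

\section{Galois groups: large order case}

In this section and the next, $m$ is large and $g \geq \frac32\log_2 m$. We put $k = \lfloor\log_2 m\rfloor$ and $n = g+1-k > g/3$. Implied constants are absolute.

Congruences that force a large Galois group and a principal polarization were used in \cite[\S5]{BCLPS}. Here $g$ may be arbitrarily large compared with $m$, so we need congruence classes that can be written with very few terms. We use the primes
\[
\ell \in \{47, 53, 73, 97\}.
\]
For each of them, $\ell(\ell^2-1)$ has exactly two prime factors other than $2$ and $3$. Let $L_0$ be the product of the four primes, and put $L = 2L_0^2$.

\begin{lemma} \label{lem:cofactor}
Let $\ell$ be one of these primes, $d \geq 20$, $\mu \in \FF_\ell$, and $\xi \in \FF_\ell^\times$. There are an integer $N \in [d-18,d-1]$ and a monic $\psi \in \ZZ[x]$ of degree $d-N+1$ such that, modulo $\ell$, the polynomial $\psi\cdot[u^N]$ is separable, has constant term $\mu$, and does not vanish at $\xi^{\pm1}$.
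\end{lemma}
\begin{proof}
The interval contains three integers congruent to $1$ modulo $6$, and one of them is prime to $\ell(\ell^2-1)$. Call it $N$. At a root of $[u^N]$ modulo $\ell$, we have $x \neq 0$ and $y^N=1$. Also $y \neq 1$, because $[u^N] = Nu^{N-1}$ when $u = \bar u$. Hence $y \notin \FF_{\ell^2}$, and so $x \notin \FF_\ell$. By Lemma~\ref{lem:wronskian} with $Q=1$, a multiple root could only be $0$ or $-1$. Thus $[u^N]$ is separable modulo $\ell$.

Take $\psi = \prod_i(a_i - x)$, where the $a_i$ are distinct modulo $\ell$, avoid $\xi^{\pm1}$, and have product $\mu$. There are between $2$ and $19$ of them to choose. If $\mu=0$, take $a_1=0$. Otherwise choose all but two of them freely among the nonzero residues. At most $2\cdot19+2 < \ell-1$ choices for the last pair are then forbidden.
\end{proof}

Let $q$ be the largest power of $53$ not exceeding $\max\{1, g/k^2\}$. Choose an integer $b$ prime to $73$ such that
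\begin{equation} \label{eq:r}
r = g - bq \quad\text{satisfies}\quad 20q \leq r < 22q.
\end{equation}
Then $b = O(k^2)$. Put $s_{53} = bq$, $s_{97} = 2$, and $s_{47} = 1$, and let $s_{73}$ be the power of $73$ in $(g/146, g/2]$. For large $m$ we have $r < s_{73}$. Put $\xi_{47} = 3-2\sqrt2 \in \ZZ_{47}$, where $\sqrt2 \equiv 7 \pmod{47}$, and put $\xi_\ell = 1$ for the other three primes.

\begin{lemma} \label{lem:local}
There is a polynomial $h_0$ satisfying the hypotheses of Lemma~\ref{lem:lift} and the following conditions.
\begin{enumerate}
\item[(a)] For each of the four primes $\ell$, the reduction of $h_0$ modulo $\ell$ is $(\xi_\ell - x)^{s_\ell}$ times a separable polynomial not vanishing at $\xi_\ell^{\pm1}$. Moreover, $h_0(\xi_\ell)$ has $\ell$-adic valuation $1$.
\item[(b)] The integers $h_0(1)$ and $h_0'(0)$ are odd.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\ell = 47, 53, 73, 97$ respectively, let $E_\ell$ be
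\[
u+\bar u-12, \qquad (u^q+\bar u^q)^b, \qquad u^{s_{73}} + \bar u^{s_{73}}, \qquad (u+\bar u)^2.
\]
This is a monic element of $\ZZ[x]$ congruent to $(\xi_\ell-x)^{s_\ell}$ modulo $\ell$. Apply Lemma~\ref{lem:cofactor} with $d = g-s_\ell$, $\xi = \xi_\ell$, and $\mu = m\xi_\ell^{-s_\ell}$. Expanding $\psi$ in powers of $u+\bar u$ writes $[E_\ell\psi u^N]$ as a combination of $O(k^2)$ polynomials $e_{s,j}$ with $g-19 \leq s \leq g+1$.

Combine these four polynomials by the Chinese remainder theorem, using integer weights with sum $1$. The result is monic, has the required reductions, and has constant term congruent to $m$ modulo $L_0$. Add a multiple of $L_0e_{g,0}$ to make the constant term congruent to $m$ modulo $L$. Add a multiple of $L_0e_{n,1}$ to make the coefficient of $x$ odd. Finally, with $j = \lfloor n/2\rfloor$, add a multiple of $L_0x^j = L_0e_{2j+1,j}$ to arrange the four valuations and the parity of $h_0(1)$.
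\end{proof}

\begin{lemma} \label{lem:galois large}
Let $h \equiv h_0 \pmod L$ be a real Weil polynomial of degree $g$. If $h$ is reducible, then it has an irreducible factor of degree at most $r$. If $h$ is irreducible, then the associated abelian variety is generic.
\end{lemma}
\begin{proof}
By Hensel's lemma, $h$ factors over $\ZZ_\ell$ as an Eisenstein polynomial in $x-\xi_\ell$ of degree $s_\ell$, times a polynomial with separable reduction. The case $\ell=53$ gives the first assertion. In general, an inertia group at $\ell$ is transitive on a set $\Omega_\ell$ of $s_\ell$ roots of $h$ and fixes the other roots.

Suppose that $h$ is irreducible, and that its Galois group preserves a partition into blocks of size $f<g$. A block meeting both $\Omega_\ell$ and its complement is stable under inertia, so it contains $\Omega_\ell$. Hence $f \mid s_\ell$ whenever $f<s_\ell$. As $s_{53} > g/2$, we get $f \mid s_{53}$. It follows that $f \mid r$, so $f < s_{73}$ and $f \mid s_{73}$. Since $s_{53}$ and $s_{73}$ are coprime, $f=1$. The Galois group is thus primitive. It contains a transposition from inertia at $97$, so it is $S_g$.

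At $47$, all roots of $h$ are unramified. The polynomial $\Delta$ has valuation $1$ at one root and is a unit at the others. Inertia therefore interchanges one pair $\pi,\bar\pi$ and fixes the other Frobenius eigenvalues, so the Galois group of the Frobenius polynomial is $W_g$. Finally, $h(1)$ is odd and $\Nm_h(\Delta)$ has $47$-adic valuation $1$, so Lemma~\ref{lem:AV} applies.
\end{proof}

\section{Counting irreducible polynomials}

Apply Lemma~\ref{lem:lift} to $h_0$. By Lemma~\ref{lem:local}, $h_*'(0)$ is not divisible by any prime dividing both $m$ and $L$. We claim that there is $a \in [1,m^{1/4}]$ such that $h_1 = h_* + Lae_{n,1}$ satisfies
\begin{equation} \label{eq:simple root}
\gcd(h_1'(0), m) = 1.
\end{equation}
Indeed, each remaining prime factor of $m$ excludes one residue class. By inclusion--exclusion, the number of suitable $a$ is at least $m^{1/4}\varphi(m)/m - O(2^{\omega(m)})$, which is positive for large $m$. Here $\omega(m)$ is the number of prime divisors of $m$.

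Put $T = \lfloor\delta\sqrt m/2\rfloor$. Let $J$ be the number of integers in $[n/4,n/3]$, so that $J \asymp g$. Choose $j_1,\dots,j_T$ independently and uniformly among these integers, and put
\begin{equation} \label{eq:family}
h = h_1 + L\sum_{i=1}^T e_{n,j_i}.
\end{equation}
This is always a real Weil polynomial of degree $g$ and order $m$, congruent to $h_0$ modulo $L$. By a \emph{candidate}, we mean a monic irreducible polynomial of degree at most $r$ which divides at least one polynomial \eqref{eq:family}.

\begin{lemma} \label{lem:candidates}
There are $O(\sqrt g\log g)$ candidates of order greater than $1$.
\end{lemma}
\begin{proof}
If $g<k^2$, then $r<22$, and there are only $O(1)$ real Weil polynomials of such degree. Otherwise $r \leq 22g/k^2$, and $m$ has at most $k \leq \sqrt g$ prime factors. It then suffices to show that for each prime $p \mid m$, the number $R$ of candidates of order divisible by $p$ is $O(\log g)$.

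By \eqref{eq:simple root}, each $h$ has exactly one $p$-adic root of positive valuation, and this root lies in $p\ZZ_p$. The polynomials $h$ agree modulo $x^{\lceil n/4\rceil}$, so these roots agree modulo $p^{\lceil n/4\rceil}$. Each of our $R$ candidates vanishes at one of these roots. Their pairwise resultants are therefore at least $2^{g/12}$ in absolute value. Lemma~\ref{lem:resultant} with $D \leq 22Rg/k^2$ gives
\[
R-1 \leq \frac{264}{k^2}\bigl(2\log_2(6R^2g^2) + R(k+1)\bigr).
\]
Since $k$ is large, $R = O(\log g)$.
\end{proof}

\begin{lemma} \label{lem:random}
The probability that $h$ is reducible is $O(T^{-1/4} + g^{-1/2}\log g)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:galois large}, it suffices to sum $\Pr(P \mid h)$ over all candidates $P$. Let $x(\pi)$ be a root of $P$, and put $\zeta = u(\pi)/|u(\pi)|$, so that $\zeta^2 = y(\pi)$. Put $v_i = \zeta^{n-2j_i}$ and $X_i = \operatorname{Im} v_i$. The value of $e_{n,j_i}$ at $x(\pi)$ is a fixed nonzero multiple of $X_i$. So $P \mid h$ only if $X_1+\dots+X_T$ takes one particular value.

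If $P$ has order greater than $1$, then $\zeta$ is not a root of unity. Hence $X_1$ takes each value with probability at most $2/J$. By Lemma~\ref{lem:candidates}, these candidates contribute $O(g^{-1/2}\log g)$.

Now let $P$ have order $1$ and level $N$. Then $N \geq 3$ because $h(1)$ is odd, and $N = O(g^{3/2})$ because $\varphi(N) \leq 2g$. Each $v_i$ is a root of unity, taking any given value with probability at most $\eta = 1/N+1/J$. We bound $\Pr(P \mid h)$ in two ways.

First, each $X_i$ takes any given value with probability at most $2\eta \leq 3/4$. By the Kolmogorov--Rogozin inequality \cite[Chapter~III]{Pet}, a sum of $T$ such independent variables takes any given value with probability $O(T^{-1/2})$.

Second, conditioning on $X_5,\dots,X_T$ and applying Cauchy--Schwarz gives
\[
\Pr(P \mid h) \leq \Pr(X_1+X_2 = X_3+X_4).
\]
The latter event places $(v_1,\dots,v_4)$ on the hypersurface
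\[
(v_1-v_1^{-1}) + (v_2-v_2^{-1}) = (v_3-v_3^{-1}) + (v_4-v_4^{-1})
\]
in $\GG_m^4$. This hypersurface is irreducible: otherwise the two roots of this quadratic equation in $v_1$ would be monomials, whereas their sum has six terms. It is not a coset, since its equation is not a binomial. By Theorem~\ref{thm:zhang}, its torsion points lie on finitely many cosets of dimension at most $2$. On each of these, some two coordinates determine the others up to $O(1)$ choices. The probability is therefore $O(\eta^2)$.

Summing $O(\min\{T^{-1/2}, N^{-2}+g^{-2}\})$ over the possible levels gives $O(T^{-1/4}+g^{-1/2})$.
\end{proof}

\begin{lemma}
Theorem~\ref{thm:large} holds.
\end{lemma}
\begin{proof}
For large $m$, both $T$ and $g$ are large. By Lemmas~\ref{lem:galois large} and~\ref{lem:random}, $h$ then defines a generic isogeny class with probability at least $1/2$. The polynomials $e_{n,j}$ in question have distinct degrees, so $h$ determines the multiset $\{j_1,\dots,j_T\}$. Hence $G(m,g) \geq 1/(2\rho)$, where $\rho$ is the largest probability of a multiset.

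If $T \leq J$, then $\rho \leq T!/J^T \leq (2J/T)^{-T}$. If $T>J$, view the multiplicities as independent Poisson variables of mean $\lambda = T/J$, conditioned to have sum $T$. Each variable takes any given value with probability at most $(2\lambda)^{-1/2}$, and the conditioning event has probability at least $1/(e\sqrt T)$. So $\rho \leq e\sqrt T(2\lambda)^{-J/2}$. In both cases,
\[
\log\frac1{2\rho} \gg \min\{J,T\}\log\frac{2\max\{J,T\}}{\min\{J,T\}} \asymp \log\binom{g+\lfloor\sqrt m\rfloor}{g}. \qedhere
\]
\end{proof}

\section{Irreducible factors in a recurrent sequence}

For the rest of the paper, we fix $m \geq 2$ and prove Theorem~\ref{thm:fixed}. Constants may now depend on $m$. Let $\nn = (z,\bar z) \subset \Lambda$, so that $\Lambda/\nn = \FF_2$. Note that every factor of a stable element is stable up to sign.

\begin{lemma} \label{lem:value one}
If $V \in \Lambda$ is stable and $V(2) = 1$, then $V$ is a power of $u$.
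\end{lemma}
\begin{proof}
We have $z^2+(y-1)z-2y = 0$, and similarly for $\bar z$ and $y^{-1}$. So $\Lambda[x^{-1}] = \Lambda[y^{\pm1}]$ is integral over $\ZZ[y^{\pm1}]$, and the norm of $V$ to $\QQ(y)$ lies in $\ZZ[y^{\pm1}]$. As $y \to \infty$, one value of $z$ is asymptotic to $-y$ and the other tends to $2$, so the norm has top coefficient $\pm1$. It has no zeros with $|y| \geq 1$, so it is a monomial. Thus $V$ is a unit of $\Lambda[x^{-1}]$, and so has the form $\pm u^i\bar u^j$. Now use $V(2) = 1$.
\end{proof}

\begin{lemma} \label{lem:Q}
There is a stable $Q \in \Lambda$ with $Q(2) = m$ satisfying the following conditions.
\begin{enumerate}
\item[(a)] $Q$ is congruent to $z$ or $\bar z$ modulo $\nn^2$.
\item[(b)] $Q = \varpi V$, where $\varpi$ is a prime element not dividing $V$, and $\varpi(2)$ is a prime number.
\item[(c)] If $m$ is even, then $\varpi = z$, and $V$ is congruent to $1$ or $\bar u$ modulo $z$.
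\end{enumerate}
\end{lemma}
\begin{proof}
As in \cite{HK, Ked}, we start from nonadjacent binary representations. Define $B_1 = 1$, $B_{2l} = zB_l$, and $B_{4l\pm1} = z^2B_l \pm 1$ for $l \geq 1$. By induction, $B_l(2) = l$, and $|B_l| \geq 1$ for $|z| \geq \sqrt2$.

Let $p$ be the least prime factor of $m$, and put
\[
Q_1 = \begin{cases} z & (p=2) \\ z^2B_l \pm \bar z & (p = 4l\pm1), \end{cases} \qquad
Q_2 = \begin{cases} B_{m/p} & (m/p \text{ odd}) \\ uB_{m/p} + \bar u & (m/p \text{ even}). \end{cases}
\]
In each sum, the first term dominates for $|z| \geq \sqrt2$. So $Q_1$ and $Q_2$ are stable, with values $p$ and $m/p$ at $z=2$. By Lemma~\ref{lem:value one}, $Q_1$ is a power of $u$ times a prime element $\varpi$. We have $\varpi \in \nn$, whereas $u, Q_2 \notin \nn$. Thus $Q = Q_1Q_2$ has the required properties.
\end{proof}

Fix this $Q$ and put $h_n = [u^nQ]$. We consider only large $n$, so $h_n$ is a squarefree real Weil polynomial of order $m$. The identity $[FF_1] = [F]F_1 + \bar F[F_1]$ shows that $[\nn^2] \subset \nn$. Hence $h_n(1)$ is odd by (a).

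A stable element with no zeros in $\CC^\times$ is a power of $z$. Since $z$ divides neither $\bar Q$ nor $z-\bar z$, it follows that $Q$ is coprime to both. From $(z-\bar z)h_n \equiv -\bar u^n\bar Q \pmod Q$ and $\#\Lambda/(Q,\bar u) = m$, we obtain
\begin{equation} \label{eq:norm Q}
\Nm_{h_n}(Q\bar Q) = \#\Lambda/(Q,h_n) = m^n\,\frac{\#\Lambda/(Q,\bar Q)}{\#\Lambda/(Q,z-\bar z)}.
\end{equation}

\begin{lemma} \label{lem:runge}
For large $n$ we have $h_n = Z_nP_n$, where $P_n$ is irreducible of order $m$, and $Z_n$ has order $1$ and bounded degree.
\end{lemma}
\begin{proof}
Put $p = \varpi(2)$ and $\Lambda_0 = \Lambda/(\varpi)$. Then $\Lambda_0/(\bar u) = \FF_p$, so $\bar u$ is a prime element of the noetherian domain $\Lambda_0$. Write $\ord$ for the order of divisibility by $\bar u$ in this ring. Both $V$ and $\bar Q$ are nonzero in $\Lambda_0$, and $h_n$ divides $\bar u^n\bar Q$ there. Hence each irreducible factor $P$ of $h_n$ satisfies
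\[
\#\Lambda/(P,\varpi) \leq p^{\ord P}\,\#\Lambda_0/(\bar Q).
\]

Put $a = 1+\ord V$ and take $n \geq a$. If two irreducible factors had $\ord P \geq a$, then $h_n$, and hence $u^n\varpi V$, would lie in the ideal $(\varpi^2,\bar u^a)$ of $\Lambda$. By unique factorization, this would give $u^nV \in (\varpi,\bar u^a)$, contrary to the choice of $a$. So $\#\Lambda/(P,\varpi)$ is bounded for all factors $P$ with at most one exception.

For a nonexceptional factor, \eqref{eq:height} shows that $y(\pi)$ and $\varpi(\pi)/\bar\varpi(\pi)$ have height $O(1/\deg P)$. The curve in $\GG_m^2$ parametrized by $(y,\varpi/\bar\varpi)$ is not a torsion coset, because $u,\bar u,\varpi,\bar\varpi$ are pairwise nonassociate primes. By Theorem~\ref{thm:zhang}, $\deg P$ is bounded, so $P$ belongs to a fixed finite set.

Finally, $P$ divides $h_n$ if and only if $y(\pi)^n = \bar Q(\pi)/Q(\pi)$. As in \cite[\S5]{Ked}, this holds for at most one $n$ unless $P$ has order $1$. So for large $n$, all nonexceptional factors have order $1$, and there is an exceptional factor of order $m$.
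\end{proof}

\section{Galois groups: fixed order case}

By a \emph{progression}, we mean the set of all sufficiently large integers in a residue class. We will restrict $n$ to successively smaller progressions. Whether a polynomial of level $N$ divides $h_n$ depends only on $n$ modulo $N$, so we may assume from the start that $Z_n = Z$ is constant. Then $g = \deg P_n$ differs from $n$ by a constant.

We record three facts. First, if $\ell$ is an odd prime, then the formula for $h_n$ shows that
\begin{equation} \label{eq:periodic}
\text{for $\beta \in \FF_{\ell^d}$ with $\Delta(\beta) \neq 0$, the value $h_n(\beta)$ depends only on $n \bmod (\ell^{2d}-1)$.}
\end{equation}

Second, at $z = \sqrt2$ we have $h_n = u^{n-1}(nQ + u\,dQ/dz) = u^{n-1}Q\cdot(n-\theta)$ for a fixed $\theta \in \QQ(\sqrt2)$. Here $h_n$ is a $2$-adic unit, and $Q$ has valuation $1/2$ by Lemma~\ref{lem:Q}(a). So $\theta$ is irrational. Taking norms gives
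\begin{equation} \label{eq:endpoint}
\Nm_{h_n}(\Delta) = \phi_0(n)
\end{equation}
for an irreducible quadratic polynomial $\phi_0$ over $\QQ$.

Third, $x=-1$ corresponds to $z = 2+\sqrt2$. At this point, $\bar Q$ and $\partial Q$ both have $2$-adic valuation $1/2$, again by Lemma~\ref{lem:Q}(a). A unit of $\ZZ_2[\sqrt2]$ has nonzero trace, so in the notation of \eqref{eq:w},
\begin{equation} \label{eq:pole}
w_n(-1) = D_1(-1) \neq 0.
\end{equation}
Thus the rational function $\nu = -D_1/D_0$ has a pole at $x=-1$.

\begin{lemma} \label{lem:inertia}
After passing to a smaller progression, there is a constant $\kappa \geq \deg w_n$ with the following properties.
\begin{enumerate}
\item[(a)] If $\ell$ is an odd prime, or if $\ell=2$ and $m$ is odd, then the multiple roots of $h_n$ modulo $\ell$ have total multiplicity at most $\kappa$. In particular, inertia at $\ell$ moves at most $\kappa$ roots of $h_n$.
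\item[(b)] If $m$ is even, then $P_n$ has an irreducible factor over $\QQ_2$ of odd degree at least $g-\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\ell$ as in (a), $D_0$ is nonzero modulo $\ell$. (If $m$ is odd, then neither $z$ nor $\bar z$ divides $Q$.) So $w_n \equiv 0 \pmod\ell$ for at most one class of $n$ modulo $\ell$. By \eqref{eq:pole}, only finitely many primes have such a class, and we avoid all of these classes. By Lemma~\ref{lem:wronskian}, the nonzero multiple roots then have total multiplicity at most $2\deg w_n$. The root $0$ occurs only if $\ell \mid m$. For large $n$, its multiplicity is the order of vanishing of $Q$ modulo $\ell$ at $z=2$. This proves (a).

For (b), we use a Newton polygon as in \cite[\S7]{Ked}. In $\Lambda/(\bar z) = \FF_2[x]$ we have $h_n = x^nV$, so the lowest odd coefficient of $h_n$ is in degree $n+c_1$ for a constant $c_1$. In $\Lambda/(\bar u^2) = \ZZ[x]/(x^2)$, the element $h_n$ is a unit times $2V$. By Lemma~\ref{lem:Q}(c), the lowest coefficient not divisible by $4$ is therefore in a fixed degree $c_2 \in \{0,1\}$. The segment from $(c_2,1)$ to $(n+c_1,0)$ gives an irreducible factor of degree $n+c_1-c_2$. It remains to fix the parity of $n$.
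\end{proof}

\begin{lemma} \label{lem:special root}
Every subprogression contains arbitrarily large $n_1$ for which $P_{n_1}$ has a root $\tau$ with $\nu(\tau) \neq \nu(\tau')$ for all other roots $\tau'$ of $h_{n_1}$. In particular, $\nu(\tau)$ has degree $\deg P_{n_1}$ over $\QQ$.
\end{lemma}
\begin{proof}
The integers $a_n = h_n(-1)$ satisfy $a_{n+2} = 2a_{n+1}+a_n$, so they are periodic modulo every positive integer. Also $|a_n| \to \infty$, because $Q(2+\sqrt2) \neq 0$. Put $B = mD_1(-1)Z(-1)\,\#\Lambda/(Q,\bar Q)$. Fix $n_0$ in the progression with $a_{n_0} \neq 0$, and take a large $n_1$ in it with $a_{n_1} \equiv a_{n_0} \pmod{Ba_{n_0}}$. Then $a_{n_1}$ has a prime factor $\ell \nmid B$.

By Lemma~\ref{lem:wronskian} and \eqref{eq:pole}, $-1$ is a simple root of $h_{n_1}$ modulo $\ell$. It lifts to a root $\tau$ of $P_{n_1}$ at which $\nu$ is not $\ell$-adically integral. At every other root of $h_{n_1}$, the value of $D_0$ is a unit by \eqref{eq:norm Q}, so $\nu$ is integral there.
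\end{proof}

The first half of the next proof follows the standard use of inertia groups for trinomials; see \cite{Osa}.

\begin{lemma} \label{lem:primitive}
After passing to a smaller progression, the Galois group of $P_n$ is primitive.
\end{lemma}
\begin{proof}
Suppose first that there are $b \geq 2$ blocks of size greater than $\kappa$. They correspond to a totally real field $K$ of degree $b$. The inertia groups in Lemma~\ref{lem:inertia}(a) preserve every block, so $K$ is unramified at those primes. If $m$ is even, then the roots of the factor in Lemma~\ref{lem:inertia}(b) meet every block. Thus $K \otimes \QQ_2$ is a field of odd degree, and so is at most tamely ramified. In either case $\disc K \leq 2^{b-1}$. This contradicts Minkowski's bound $\disc K \geq (b^b/b!)^2 \geq 4^{b-1}$.

To exclude small blocks, we construct a Frobenius element whose powers have a controlled number of fixed points. We may assume that the modulus $M$ of the progression is divisible by $\kappa!$. Take a large $n_1$ and a root $\tau$ as in Lemma~\ref{lem:special root}. For reasons of degree, $\nu'(\tau) \neq 0$ and $\phi_0(\nu(\tau)) \neq 0$. Also $w_{n_1}$ is positive at the roots of $h_{n_1}$, since $D_0$ is positive on $[3-2\sqrt2,3+2\sqrt2]$. Let $\ell$ be a prime, large in terms of $n_1$ and $M$, which splits completely in the splitting field of $h_{n_1}$. Embed that field in $\QQ_\ell$.

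Choose a large $n_2$ with
\[
n_2 \equiv n_1 \pmod{M(\ell^{2\cdot\kappa!}-1)}, \qquad n_2 \equiv \nu(\tau) \pmod\ell.
\]
Modulo $\ell$, the polynomial $h_{n_2}$ is coprime to $x\Delta$, by \eqref{eq:endpoint}. Any multiple root is a root of $w_{n_2}$, and so lies in $\FF_{\ell^{\kappa!}}$. By \eqref{eq:periodic}, it is then a root of $h_{n_1}$, and its value of $\nu$ identifies it as $\tau$. Conversely, $\tau$ is a root of $h_{n_2}$ and a simple root of $w_{n_2}$, so it has multiplicity exactly $2$ by Lemma~\ref{lem:wronskian}. Thus $h_{n_2}$ has exactly $\deg h_{n_2}-1$ distinct roots modulo $\ell$. Choose a multiple $d$ of $\kappa!$ such that they all lie in $\FF_{\ell^d}$.

Now restrict $n$ by
\[
n \equiv n_2 \pmod{M(\ell^{2d\cdot\kappa!}-1)}, \qquad n \equiv n_1 \pmod\ell.
\]
Modulo $\ell$, the polynomial $h_n$ is again coprime to $x\Delta$. It is also separable, since a multiple root would be a common root of $h_{n_1}$ and $w_{n_1}$. By \eqref{eq:periodic}, its roots in $\FF_{\ell^{d\cdot\kappa!}}$ are exactly those of $h_{n_2}$, and these include the roots of $Z$. Let $\sigma$ be a Frobenius element at $\ell$. Then $\sigma^d$ and $\sigma^{d\cdot\kappa!}$ fix the same set of roots of $P_n$, and this set has size
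\[
\deg P_{n_2} - 1 \equiv g-1 \pmod{\kappa!}.
\]
Consider a system of blocks of size $f \leq \kappa$. A block containing a fixed point of $\sigma^d$ is fixed pointwise by $\sigma^{d\cdot\kappa!}$. The fixed set is therefore a union of blocks. So $f$ divides both $g-1$ and $g$, and $f=1$.
\end{proof}

\begin{lemma} \label{lem:nonsquare}
Let $\phi \in \QQ[X]$ be nonzero. Every subprogression contains a progression on which $\phi(n)\disc P_n$ is not a square.
\end{lemma}
\begin{proof}
Take norms in Lemma~\ref{lem:wronskian}. By \eqref{eq:norm Q}, $|\Nm_{h_n}(F_0)|$ is a constant times $m^n$. So $\phi_0(n)\disc h_n$ is a constant times the positive integer $\Nm_{h_n}(w_n)$. Hence there is a fixed $\gamma \in \QQ^\times$ such that $\disc P_n$ equals $\gamma\phi_0(n)\Nm_{h_n}(w_n)$ up to squares.

Take a large $n_1$ and a root $\tau$ as in Lemma~\ref{lem:special root}. The polynomial
\[
\Theta(X) = \gamma\,\phi(X)\,\phi_0(X)\Nm_{h_{n_1}}(XD_0+D_1)
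\]
has $\nu(\tau)$ as a simple root. By Weil's bound for character sums, $\Theta(a)$ is a quadratic nonresidue for $\ell/2+O(\sqrt\ell)$ classes $a$ modulo a large prime $\ell$. Choose such a class for which $w = aD_0+D_1$ is coprime to $\Delta$ modulo $\ell$; this excludes at most two classes.

If $w = c\prod_\beta(x-\beta)$ over $\overline\FF_\ell$, then $\Nm_{h_n}(w) = c^{\deg h_n}\prod_\beta h_n(\beta)$. By \eqref{eq:periodic}, this depends only on $n$ modulo $\ell^{2\cdot\kappa!}-1$. It therefore suffices to impose $n \equiv n_1 \pmod{\ell^{2\cdot\kappa!}-1}$ and $n \equiv a \pmod\ell$.
\end{proof}

\begin{lemma}
Theorem~\ref{thm:fixed} holds.
\end{lemma}
\begin{proof}
Put $E_n = \Nm_{P_n}(\Delta)$. This is an odd integer, and by \eqref{eq:endpoint} it is a constant multiple of $\phi_0(n)$. Since $\phi_0$ has simple roots, we can make $E_n$ a nonresidue modulo a large prime congruent to $1$ modulo $4$. Applying Lemma~\ref{lem:nonsquare} four times, we may then assume that none of
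\[
\pm E_n, \qquad \disc P_n, \qquad 2\disc P_n, \qquad \pm E_n\disc P_n
\]
is a square.

Some odd prime thus ramifies in $\QQ(\sqrt{\disc P_n})$. By Lemma~\ref{lem:inertia}, the Galois group of $P_n$ contains a nontrivial element moving at most $\kappa$ roots. By a theorem of Jordan \cite[\S3.3]{DM}, a primitive group with such an element contains $A_g$ once $g$ is large in terms of $\kappa$. As $\disc P_n$ is not a square, the group is $S_g$.

By Lemma~\ref{lem:AV}, the associated isogeny class is ordinary and principally polarizable, and $\QQ(\pi)$ is ramified over its real subfield at an odd prime. Let $H \subseteq W_g$ be the Galois group of the Frobenius polynomial. Inertia at this prime contains an element $\sigma \in H$ interchanging $\pi_1$ and $\bar\pi_1$, say. It acts nontrivially on at most $\kappa+2$ pairs, since it acts trivially above any simple root of $P_n$ modulo the prime at which $\Delta \neq 0$.

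Choose $i$ such that $\sigma$ acts trivially on the $i$-th pair, and let $\rho \in H$ lift the transposition $(1\,i)$. The commutator $\sigma\rho\sigma^{-1}\rho^{-1}$ lies in $\{\pm1\}^g$. It changes the first sign and at most $2\kappa+4 < g$ signs in all. Its conjugates therefore generate a group containing all even sign changes. It follows that $H$ contains the commutator subgroup of $W_g$.

The three nontrivial characters of $W_g$ describe the action of $H$ on the square roots of $\disc P_n$, $(-1)^gE_n$, and their product. None of these numbers is a square, so $H = W_g$. As $n$ runs over our progression, so does $g$ up to translation. This proves Theorem~\ref{thm:fixed}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
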